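\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}

\begin{document}

\title[The three-space problem for CPCP and SR]{The three-space problem for CPCP and strong regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B22, 46B20, 46M18}

\begin{abstract}
We show that the convex point of continuity property (CPCP) is not a three-space property. There is a Banach space $Y$ with CPCP and separable dual, and a space $X\supset Y$ failing CPCP, such that $X/Y$ is a Hilbert space. Moreover, $Y$ has a Hilbertian subspace whose quotient fails CPCP. The same holds for the weak-star version of CPCP in the biduals, so the class of Phelps spaces is stable neither under extensions nor under subspaces. In contrast, strong regularity is a three-space property. The examples come from a characterization of the subspaces of extensions of CPCP spaces by $\ell_2$, in terms of CPCP for a locally convex topology finer than the weak one. We also prove that on bounded convex subsets of $L_1$ no such topology distinguishes CPCP from strong regularity, which answers in the negative two questions of G. L\'opez-P\'erez and R. Medina.
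\end{abstract}
\maketitle

\section{Introduction}

Several isomorphic properties of a Banach space are defined by asking for small pieces of its bounded sets. If every bounded set has slices of arbitrarily small diameter, the space has the Radon-Nikodym property (RNP). If slices are replaced by nonempty relatively weakly open subsets, one gets the point of continuity property (PCP), and if this is only required of convex sets, one gets the convex point of continuity property (CPCP). Allowing convex combinations of relatively weakly open subsets of convex sets leads to strong regularity (SR). Each of these properties implies the next one, and none of the implications can be reversed (see \cite{B}, \cite{BR}, \cite{GGMS} for background, and \cite{GMS1}, \cite{GMS2}, \cite{AOR} for the examples concerning CPCP). However, by the work of W. Schachermayer \cite{S} and H. P. Rosenthal \cite{R}, all four coincide under the Krein-Milman property (KMP). G. L\'opez-P\'erez and R. Medina \cite{LM} defined CPCP and SR for an arbitrary locally convex topology $\tau$ containing the weak topology, and proved that, in separable spaces, KMP still makes them equivalent.

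This note is about the distance between CPCP and SR when KMP is not assumed. Recall that a property is a three-space property if a space $X$ has it whenever a closed subspace $Y$ and the quotient $X/Y$ have it. RNP and PCP are three-space properties (see \cite{CG}), and CPCP is clearly stable under finite direct sums. As far as we know, the three-space problem for CPCP has not been settled. We solve it in the negative, with a quotient that is as good as possible. Namely, we construct a space $Y$ with CPCP and separable dual, and two exact sequences
$$0\to Y\to X\to \ell_2\to 0,\qquad 0\to \ell_2\to Y\to E\to 0,$$
in which $X$ and $E$ fail CPCP (Theorem \ref{main}). So CPCP can be lost both by adding a Hilbert space and by dividing by one. It follows that the sum of a convex set with CPCP and a weakly compact convex set may fail CPCP. The proof works in the biduals, and this gives a statement on the differentiability of convex functions: the Phelps spaces of \cite{DGHZ} are stable neither under extensions nor under subspaces. Two positive results complete the picture. The subspace $Y$ in the first sequence cannot have PCP, and SR is a three-space property. Thus the two properties that KMP identifies behave in opposite ways under extensions.

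The topologies of \cite{LM} are the right language for this problem. We prove that a Banach space embeds in an extension of a CPCP space by $\ell_2$ if, and only if, it has $\tau$-CPCP for a topology $\tau$ generated by the weak topology and one operator into $\ell_2$ (Theorem \ref{criterion}). The extension is a pull-back of the Kalton-Peck space $Z_2$, and the estimate behind it is the one that makes the quotient map of $Z_2$ strictly singular \cite{KP}. The space $E$ is not new: it is the space $S_*T_\infty$ of N. Ghoussoub, B. Maurey and W. Schachermayer \cite[Section VI]{GMS2}, a variant of which has recently been studied in \cite{LR}. Our treatment of it is self-contained, but it is related to the skipped blocking arguments of \cite{BR} and \cite{GMS2}.

Finally, it is proposed in \cite{LM} to disprove KMP in a space without CPCP by finding a topology $\tau$ on its unit ball with $\tau$-SR and without $\tau$-CPCP. It is asked there whether this is always possible, and whether the construction given for $c_0$ has an analogue in $L_1$. In Section 3 we show that both answers are negative. We do not decide the relation between RNP and KMP itself.

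\section{Main results}

All Banach spaces are real. Let $\tau$ be a locally convex topology on a Banach space $X$. Following \cite{LM}, we say that $X$ has
\begin{enumerate}
\item[i)] $\tau$-CPCP if every nonempty bounded convex set $C\subset X$ has nonempty relatively $\tau$-open subsets of arbitrarily small norm diameter;
\item[ii)] $\tau$-SR if every such $C$ contains convex combinations of nonempty relatively $\tau$-open subsets of arbitrarily small norm diameter.
\end{enumerate}
The same terms apply to a convex set $D$ with a locally convex topology, by considering only the sets $C\subset D$. We drop $\tau$ when it is the weak topology. By Baire's theorem, a dual space has $w^*$-CPCP exactly when each of its nonempty $w^*$-compact convex sets has a point of $w^*$-to-norm continuity. Given an operator $S$ defined on $X$, we write $\tau_S$ for the topology generated by the weak topology and the seminorm $x\mapsto\|Sx\|$.

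We need the following facts from \cite{KP}. For $x\in\ell_2$ let $\Omega x=x\log(|x|/\|x\|_2)$, computed coordinatewise, with $0\log0=0$ and $\Omega0=0$. The space $Z_2$ consists of the pairs of sequences $(y,x)$ for which
$$[(y,x)]=\|y-\Omega x\|_2+\|x\|_2$$
is finite. This quasi-norm is equivalent to a norm $\|\cdot\|$, for which $Z_2$ is reflexive and the vectors $(e_1,0),(0,e_1),(e_2,0),(0,e_2),\dots$ form a Schauder basis. The map $Q(y,x)=x$ is onto $\ell_2$ and its kernel is isomorphic to $\ell_2$. We normalize the norm so that $\|Q\|\le1$.

Our first lemma says that, on convex subsets of $Z_2$, the Hilbert seminorm cannot produce open sets that the weak topology does not see.

\begin{lemma}\label{kp}
Let $D\subset Z_2$ be bounded and convex, $z_0\in D$ and $r>0$. Then
$$V=\{z\in D:\|Q(z-z_0)\|<r\}$$
contains a nonempty relatively weakly open subset of $D$.
\end{lemma}
\begin{proof}
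Assume that it does not. The weak topology is metrizable on $D$, so every point of $D$ is the weak limit of a sequence in $D\setminus V$. Hence, whenever $z\in D$ and $\|Q(z-z_0)\|\le r/2$, there is a weakly null sequence of vectors $u$ with $z+u\in D$ and $\|Qu\|\ge r/2$.

Fix $M\ge r$ such that $[v]\le M$ whenever $\dist(v,D-D)\le1$. Let $n$ be an integer with $r\sqrt n>4M$ and put $t=r/(8M\sqrt n)\le1$. We choose inductively, for $1\le k\le n$, vectors $u_k$ and disjointly and finitely supported vectors $v_k=(y_k,x_k)$ such that
$$z_{k-1}+u_k\in D,\qquad \|Qu_k\|\ge \frac r2,\qquad \|u_k-v_k\|\le\frac{\min\{1,r/4\}}{n},$$
where $z_k=z_{k-1}+tu_k$. These conditions imply that $z_k\in D$, by convexity, and that
$$r/4\le\|x_k\|_2\le M,\qquad \|y_k-\Omega x_k\|_2\le M .$$
As the $x_k$ are disjoint,
$$\|Q(z_k-z_0)\|\le t(M\sqrt k+r/4)\le 2tM\sqrt n=r/4 .$$
So the next vector $u_{k+1}$ can be taken from a weakly null sequence, and therefore as close as we wish to a block supported after $v_k$. This completes the induction.

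Let $(y,x)=\sum_{k\le n}v_k$. Then $\|x\|_2\ge r\sqrt n/4$ and
$$y-\Omega x=\sum_{k=1}^n(y_k-\Omega x_k)+\sum_{k=1}^nx_k\log\frac{\|x\|_2}{\|x_k\|_2}.$$
The first sum has disjoint terms, so its norm is at most $M\sqrt n$. Since $t(y,x)$ is within distance $1$ of $z_n-z_0\in D-D$, we get
$$M\ge t\|y-\Omega x\|_2\ge\frac{r^2}{32M}\log\frac{r\sqrt n}{4M}-\frac r8 .$$
This is false for large $n$.
\end{proof}

\textbf{Notation.} Given a Banach space $E$ and an operator $S:E\to\ell_2$, let
$$X_S=E\oplus_1Z_2,\qquad Y_S=\{(x,z)\in X_S:Sx=Qz\}.$$
Thus $Y_S$ is the kernel of the surjection $(x,z)\mapsto Sx-Qz$. Also, the first coordinate maps $Y_S$ onto $E$, with kernel $\{0\}\times\ker Q$. So we have exact sequences
\begin{equation}\label{sequences}
0\to Y_S\to X_S\to\ell_2\to0,\qquad 0\to\ell_2\to Y_S\to E\to0 .
\end{equation}

\begin{theorem}\label{criterion}
The space $Y_S$ has CPCP if, and only if, $E$ has $\tau_S$-CPCP. Moreover, for a Banach space $E$ the following are equivalent:
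\begin{enumerate}
\item $E$ embeds in a space $X$ having a closed subspace $Y$ with CPCP such that $X/Y$ is isomorphic to $\ell_2$.
\item $E$ has $\tau_S$-CPCP for some operator $S:E\to\ell_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume that $E$ has $\tau_S$-CPCP. Let $C\subset Y_S$ be nonempty, bounded and convex, and let $\ep>0$. Bounded subsets of the reflexive space $Z_2$ are dentable, so $C$ has a slice $U_1$ whose projection on $Z_2$ has diameter less than $\ep$. Apply the hypothesis to the projection $C_1$ of $U_1$ on $E$. We obtain $(x_0,z_0)\in U_1$, a convex weakly open set $N\ni x_0$ and $r>0$ such that
$$\diam\{x\in C_1\cap N:\|S(x-x_0)\|<r\}<\ep .$$
Let $U_2=\{(x,z)\in U_1:x\in N\}$ and let $D$ be its projection on $Z_2$. By Lemma \ref{kp}, $D$ has a nonempty relatively weakly open subset $O$ on which $\|Q(z-z_0)\|<r$. Since $Qz=Sx$ on $C$, the set $\{(x,z)\in U_2:z\in O\}$ has diameter less than $2\ep$. It is nonempty and relatively weakly open in $C$, so $Y_S$ has CPCP. In view of \eqref{sequences}, this also shows that (2) implies (1).

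Both converses follow, by restricting $R$ to $E$, from the next claim.

\textbf{Claim.} If $R:X\to\ell_2$ is onto and $Y=\ker R$ has CPCP, then $X$ has $\tau_R$-CPCP.

Otherwise there are $\delta>0$ and a bounded convex set $D\subset X$ whose nonempty relatively $\tau_R$-open subsets all have diameter greater than $2\delta$. We may assume that $0\in D$. The set
$$B=\{y\in Y:\dist(y,D)<1\}$$
is nonempty, bounded and convex. Given $y\in B$, pick $x\in D$ with $\|x-y\|<1$, and a net $(x_i)$ in $D$ which $\tau_R$-converges to $x$ and satisfies $\|x_i-x\|>\delta$. By the open mapping theorem there are $v_i\in Y$ with $\|v_i-(x_i-x)\|\to0$. Then $y+v_i\to y$ weakly, and eventually $y+v_i\in B$ and $\|v_i\|>\delta/2$. Hence $B$ has no small relatively weakly open subsets, a contradiction.
\end{proof}

We now need a space that fails CPCP but has $\tau_S$-CPCP. Let $T=\bigcup_{d\ge0}\N^d$ be the infinitely branching tree, and write $t^\frown n$ for the immediate successors of $t$. For a function $x$ on $T$, let $x_d$ be its restriction to $\N^d$, and let $\|x_d\|$ be its $\ell_2$ norm. Put
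$$Z=\Big(\bigoplus_{d\ge0}\ell_2(\N^d)\Big)_{c_0},\qquad Z^{**}=\Big(\bigoplus_{d\ge0}\ell_2(\N^d)\Big)_{\ell_\infty},$$
with norm $\|x\|_\infty=\sup_d\|x_d\|$, and
$$K=\Big\{x\in Z^{**}:x(\emptyset)=1,\ \Big(\sum_nx(t^\frown n)^2\Big)^{1/2}\le x(t)\text{ for all }t\in T\Big\}.$$
This is a convex $w^*$-compact subset of $B_{Z^{**}}$. Let $K_0$ be the set of finitely supported elements of $K$, and let $W$ be the closed absolutely convex hull of $K_0$ in $Z$. As in \cite{DFJP}, for $n\ge1$ let $|\cdot|_n$ be the gauge of $2^nW+2^{-n}B_Z$, and define
$$E=\Big\{x\in Z:\|x\|^2=\sum_{n\ge1}|x|_n^2<\infty\Big\}.$$
This is the space $S_*T_\infty$ of \cite{GMS2}. Note that $W\subset B_E$, $\|x\|_\infty\le3\|x\|$ and $|x|_n\le2^n\|x\|_\infty$.

The space $E$ is the diagonal of the $\ell_2$-sum of the spaces $(Z,|\cdot|_n)$, so $E^{**}$ is isometric to a subspace of the diagonal of the $\ell_2$-sum of their biduals. We thus regard $E^{**}$ as a linear subspace of $Z^{**}$. The formula for the norm remains valid there, with $|\cdot|_n$ denoting the bidual norms, and so do the two norm inequalities above. As $E^{**}\to Z^{**}$ is injective, the coordinate functionals span a dense subspace of $E^*$. Hence $E^*$ is separable, and on bounded subsets of $E^{**}$ the $w^*$-topology is that of pointwise convergence on $T$.

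Define $S:E\to\ell_2(T)\cong\ell_2$ by $(Sx)_d=2^{-d}x_d$. Its second adjoint is given by the same formula and is also denoted by $S$. We call a set \emph{$S$-open} if it is open for the norm $x\mapsto\|Sx\|$. On bounded subsets of $E^{**}$ this topology contains the $w^*$-topology, and every map $x\mapsto x_d$ is continuous from it to the $\ell_2$ norm.

The next lemma is from \cite{GMS2}, and we recall its proof.

\begin{lemma}\label{fails}
Every nonempty relatively weakly open subset of the convex set $K_0\subset B_E$ has diameter at least $1/3$. So $E$ fails CPCP and $E^{**}$ fails $w^*$-CPCP.
\end{lemma}
\begin{proof}
Let $x\in K_0$ and choose $d$ with $x_d=0$. For $t$ in the support of $x$ put $s(t)=(x(t)^2-\sum_nx(t^\frown n)^2)^{1/2}$. By telescoping, $\sum_ts(t)^2=1$. Let $m$ be larger than every entry of every node in the support of $x$. Define $x^m$ by keeping the nonzero values of $x$ and, for each such $t$, placing the value $s(t)$ at the nodes $t^\frown m$, $t^\frown m^\frown m,\dots$ up to level $d$. Then $x^m\in K_0$ and $\|(x^m-x)_d\|=1$. Moreover $x^m\to x$ pointwise, hence weakly in $E$.
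\end{proof}

The following two lemmas show that the behaviour is the opposite for $S$-open sets.

\begin{lemma}\label{variation}
For every $x\in E^{**}$ the limit $p(x)=\lim_d\|x_d\|$ exists, and $p$ is a seminorm satisfying the parallelogram law. Moreover, given $M,\eta>0$, there is $L\in\N$ such that no $x\in MB_{E^{**}}$ admits levels $d_1<d_1'<\dots<d_L<d_L'$ with
\begin{equation}\label{osc}
\|x_{d_i}\|>2\eta\quad\text{and}\quad\|x_{d_i'}\|<\eta\qquad(1\le i\le L).
\end{equation}
\end{lemma}
\begin{proof}
For $u,v\in K$, the Cauchy-Schwarz inequality gives
$$0\le\langle u_{d+1},v_{d+1}\rangle=\sum_{t\in\N^d}\sum_nu(t^\frown n)v(t^\frown n)\le\langle u_d,v_d\rangle\le1 .$$
Every $w\in\co(K\cup-K)$ has the form $\alpha u-\beta v$, with $u,v\in K$, $\alpha,\beta\ge0$ and $\alpha+\beta=1$. Expanding the square, we see that the sequence $(\|w_d\|^2)_d$ has total variation at most $(\alpha+\beta)^2=1$.

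The set $2^n\co(K\cup-K)+2^{-n}B_{Z^{**}}$ is $w^*$-compact, so it contains the unit ball of the bidual norm $|\cdot|_n$. Therefore, for $x\in MB_{E^{**}}$ and every $n$, there is $y$ such that
$$\|x-y\|_\infty\le2^{-n}M\quad\text{and}\quad\sum_d\big|\|y_{d+1}\|^2-\|y_d\|^2\big|\le4^nM^2 .$$
Thus $(\|x_d\|)_d$ is a uniform limit of convergent sequences, and the assertions about $p$ follow. Now fix $n$ with $2^{-n}M\le\eta/4$. If \eqref{osc} holds, then $\|y_{d_i}\|^2-\|y_{d_i'}\|^2\ge3\eta^2/2$ for each $i$. This forces $L\le 4^nM^2/\eta^2$.
\end{proof}

\begin{lemma}\label{small}
Every nonempty bounded convex set $C\subset E^{**}$ has nonempty relatively $S$-open subsets of arbitrarily small diameter.
\end{lemma}
\begin{proof}
Let $\ep>0$ and $M=\sup_{x\in C}\|x\|$. Throughout the proof, open means relatively $S$-open in $C$.

\textbf{Step 1.} We pass to the norm $\|\cdot\|_\infty$. For some $m$, the $w^*$-lower semicontinuous function $\sum_{n\le m}|x|_n^2$ exceeds $M^2-\ep^2$ at a point of $C$. It then does so on a nonempty convex open set $U_0$. On $U_0$ we have $\sum_{n>m}|x|_n^2<\ep^2$, and so
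$$\|x-y\|\le2\ep+2^{m+1}\|x-y\|_\infty\qquad(x,y\in U_0).$$
Put $\eta=2^{-m-3}\ep$. It suffices to find a nonempty open subset of $U_0$ of $\|\cdot\|_\infty$-diameter at most $4\eta$, because its diameter in $E^{**}$ is then at most $3\ep$.

\textbf{Step 2.} We stabilize the behaviour at infinity. For a nonempty convex open set $U\subset U_0$ let $\rho(U)=\inf_{x\in U}p(x)^2$. These numbers are bounded. Choose such a set $U_1$ with $\rho(U_1)>\sup_U\rho(U)-\eta^2/4$, and put
$$A=\{x\in U_1:p(x)^2<\rho(U_1)+\eta^2/4\}.$$
By the choice of $U_1$, the set $A$ meets every nonempty open subset of $U_1$. For $x,y\in A$, the convexity of $U_1$ gives
\begin{equation}\label{tails}
p(x-y)^2=2p(x)^2+2p(y)^2-4p\Big(\frac{x+y}2\Big)^2<\eta^2 .
\end{equation}

\textbf{Step 3.} Suppose that every nonempty open subset of $U_1$ has $\|\cdot\|_\infty$-diameter greater than $4\eta$. Fix $a\in A$. We construct points $x^k\in A$ and levels $d_1<d_1'<d_2<\dots$ such that $x^k-a$ satisfies the inequalities in \eqref{osc} for all $i\le k$.

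Start with $x^0=a$ and $d_0'=0$. Given $x^k$, let $V$ be the set of those $x\in U_1$ such that $x-a$ satisfies these inequalities for $i\le k$, and $\|x_d-x^k_d\|<\eta$ for all $d\le d_k'$. This set is open and contains $x^k$. So two of its points differ by more than $4\eta$ at some level $d_{k+1}$, and necessarily $d_{k+1}>d_k'$. Hence the open set
$$\{x\in V:\|(x-a)_{d_{k+1}}\|>2\eta\}$$
is nonempty, and it contains some $x^{k+1}\in A$. By \eqref{tails} there is $d_{k+1}'>d_{k+1}$ with $\|(x^{k+1}-a)_{d_{k+1}'}\|<\eta$. This completes the construction.

As $\|x^k-a\|\le2M$ for every $k$, we have contradicted Lemma \ref{variation}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
There are Banach spaces $Y\subset X$, with separable duals, such that:
\begin{enumerate}
\item $Y^{**}$ has $w^*$-CPCP. In particular, $Y$ and $Y^{**}$ have CPCP.
\item $X/Y$ is isomorphic to $\ell_2$, and $X$ fails CPCP.
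\item $Y$ has a subspace $H$ isomorphic to $\ell_2$ such that $Y/H$ fails CPCP.
\end{enumerate}
Consequently, CPCP is not a three-space property, and it does not pass to quotients by Hilbertian subspaces.
\end{theorem}
\begin{proof}
Take $X=X_S$ and $Y=Y_S$ for the space $E$ and the operator $S$ defined above. The duals are separable because $E^*$ and $Z_2^*$ are. Assertions (2) and (3) follow from \eqref{sequences} and Lemma \ref{fails}.

For (1), note that $Y$ is the kernel of a surjective operator, so that
$$Y^{**}=\{(x,z)\in E^{**}\oplus_1Z_2:Sx=Qz\}.$$
Let $C\subset Y^{**}$ be nonempty, bounded and convex, and let $\ep>0$. Choose a $w^*$-slice $U$ of $C$ whose projection $D$ on $Z_2$ has diameter less than $\ep$. By Lemma \ref{small}, applied to the projection of $U$ on $E^{**}$, there are $(x_0,z_0)\in U$ and $r>0$ such that
$$V=\{(x,z)\in U:\|S(x-x_0)\|<r\}$$
has diameter less than $2\ep$. By Lemma \ref{kp}, $D$ has a nonempty relatively weakly open subset $O$ on which $\|Q(z-z_0)\|<r$. Then $\{(x,z)\in U:z\in O\}$ is a nonempty relatively $w^*$-open subset of $C$ contained in $V$.
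\end{proof}

Since $Q$ is onto, $X=Y+(\{0\}\times Z_2)$. By the open mapping theorem, $B_Y+(\{0\}\times B_{Z_2})$ contains a ball of $X$, and we obtain the following.

\begin{corollary}
The sum of a closed bounded convex set with CPCP and a weakly compact convex set may fail CPCP.
\end{corollary}

A separable Banach space is a \emph{Phelps space} if every continuous convex G\^ateaux differentiable function on it is Fr\'echet differentiable on a dense set. By \cite{DGHZ}, this happens if, and only if, its dual has $w^*$-CPCP. So $Y^*$ and $\ell_2$ are Phelps spaces, while $E^*$ and $X^*$ are not, by Lemma \ref{fails}. Dualizing \eqref{sequences} gives the next result.

\begin{corollary}
There is a separable space which is not a Phelps space, although its quotient by a Hilbertian subspace is one. There is also a separable Phelps space with a closed subspace which is not a Phelps space, the quotient being Hilbertian.
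\end{corollary}

We finish this section with two positive results that mark the limits of Theorem \ref{main}. Their proofs are short, and they may be known to specialists. In both of them $Y$ is a closed subspace of an arbitrary Banach space $X$, and $q:X\to X/Y$ is the quotient map.

\begin{proposition}\label{pcp}
If $Y$ has PCP and $X/Y$ has CPCP, then $X$ has CPCP.
\end{proposition}
\begin{proof}
Suppose that $D\subset X$ is nonempty, bounded and convex, and that its nonempty relatively weakly open subsets all have diameter greater than $2\delta>0$. For $x\in D$, let $\omega(x)$ be the infimum of $\diam q(U)$ over the weak neighbourhoods $U$ of $x$ in $D$. Applying CPCP to the sets $q(U)$, with $U$ convex, we see that $\{\omega<\ep\}$ is weakly dense in $D$ for every $\ep>0$. After a translation we may assume that $0\in D$ and $4\omega(0)<\delta$. Then
$$B=\{y\in Y:\|y-x\|+4\omega(x)<\delta\text{ for some }x\in D\}$$
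is bounded and nonempty.

Let $y\in B$, and choose $x\in D$ and $\alpha>\omega(x)$ with $\|y-x\|+4\alpha<\delta$. The condition $\|x'-x\|>\delta$ is weakly open in $x'$. So there is a net $x_i\to x$ weakly in $D$ with
$$\|x_i-x\|>\delta,\qquad\omega(x_i)<\alpha/2,\qquad\|q(x_i-x)\|<\alpha .$$
Pick $e_i\in X$ with $qe_i=q(x_i-x)$ and $\|e_i\|<\alpha$. Passing to a subnet, $(e_i)$ is $w^*$-convergent to some $e\in\ker q^{**}=Y^{\perp\perp}$. By Goldstine's theorem, a net $(y_l)$ in $\alpha B_Y$ also $w^*$-converges to $e$. The vectors
$$v_{i,l}=x_i-x-e_i+y_l$$
belong to $Y$, tend weakly to $0$, and satisfy $\|v_{i,l}-(x_i-x)\|<2\alpha<\delta/2$. Hence $\|v_{i,l}\|>\delta/2$, and $x_i$ witnesses that $y+v_{i,l}\in B$. So $B$ has no small relatively weakly open subsets, and $Y$ fails PCP.
\end{proof}

\begin{theorem}\label{sr}
If $Y$ and $X/Y$ are strongly regular, then so is $X$.
\end{theorem}
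\begin{proof}
Suppose that $D\subset X$ is bounded and convex, $0\in D$, and every convex combination of nonempty relatively weakly open subsets of $D$ has diameter greater than $\delta>0$. Let $\mathcal D$ be the family of convex combinations of nonempty convex relatively weakly open subsets of $D$. It is stable under convex combinations.

For $\ep>0$, let $D_\ep$ be the union of those $A\in\mathcal D$ with $\diam q(A)<\ep$. This set is convex. It meets every nonempty convex relatively weakly open set $U\subset D$: apply strong regularity to $q(U)$ and take preimages in $U$. Hence $D_\ep$ is weakly dense, and so norm dense, in $D$.

We show that $B=\{y\in Y:\dist(y,D)<1\}$ contradicts the strong regularity of $Y$. Let $\sum_{j\le k}\lambda_jW_j$ be a convex combination of nonempty relatively weakly open subsets of $B$, and pick $y_j\in W_j$. Choose $0<\ep<\delta/4$ and a weak neighbourhood $N$ of $0$ in $X$ such that, for every $j$,
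$$\dist(y_j,D)<1-\ep\quad\text{and}\quad B\cap(y_j+N+\ep B_X)\subset W_j .$$
Take $x_j\in D_\ep$ with $\|x_j-y_j\|<1-\ep$, and $A_j\in\mathcal D$ containing $x_j$ with $\diam q(A_j)<\ep$. By the weak continuity of addition, $A_j\cap(x_j+N)$ contains a member of $\mathcal D$. So there are $a_j,b_j\in A_j\cap(x_j+N)$ with $\|\sum_j\lambda_j(a_j-b_j)\|>\delta$.

Choose $v_j,w_j\in Y$ at distance less than $\ep$ from $a_j-x_j$ and $b_j-x_j$, respectively. Then $\|y_j+v_j-a_j\|<1$, so $y_j+v_j\in W_j$, and likewise $y_j+w_j\in W_j$. Therefore
$$\diam\sum_j\lambda_jW_j\ge\Big\|\sum_j\lambda_j(v_j-w_j)\Big\|>\delta-2\ep>\delta/2 .\qedhere$$
\end{proof}

In particular, the space $Y$ of Theorem \ref{main} fails PCP, and $X$ is strongly regular. The latter recovers the strong regularity of $S_*T_\infty$ proved in \cite{GMS2}. We do not know whether every separable strongly regular space is the quotient of a space with CPCP by a reflexive subspace.

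\section{CPCP and SR for locally convex topologies on the unit ball of $L_1$}

In \cite{LM} a locally convex topology containing the weak one is constructed on $B_{c_0}$, whose nonempty open sets all have diameter $2$ and contain arbitrarily small convex combinations of open sets. We show that nothing of this kind exists in $L_1=L_1[0,1]$. The argument rests on classical facts about uniform integrability. For $f\in L_1$ and $M>0$, let $f^{[M]}=\max\{-M,\min\{f,M\}\}$.

\begin{lemma}\label{ui}
Let $O\subset L_1$ be nonempty and bounded, and assume that its nonempty relatively weakly open subsets all have diameter at least $\delta$. Then $\sup_{f\in O}\|f-f^{[M]}\|_1\ge\delta/2$ for every $M>0$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the primitive of $t\mapsto t^{[M]}$ with $\varphi(0)=0$. As $\varphi'$ is nondecreasing and $1$-Lipschitz,
$$\varphi(t)\ge\varphi(s)+s^{[M]}(t-s)+\tfrac12(t^{[M]}-s^{[M]})^2 .$$
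The function $\Phi(f)=\int\varphi(f)$ is bounded on $O$. Given $\eta>0$, choose $g\in O$ with $\Phi(g)>\sup_O\Phi-\eta$, and let
$$V=\Big\{f\in O:\int g^{[M]}(f-g)>-\eta\Big\}.$$
For $f\in V$, the inequality above gives $\|f^{[M]}-g^{[M]}\|_2^2<4\eta$. Therefore
$$\delta\le\diam V\le4\sqrt\eta+2\sup_{f\in O}\|f-f^{[M]}\|_1,$$
and we let $\eta\to0$.
\end{proof}

\begin{theorem}\label{lone}
Let $C\subset L_1$ be bounded and convex, and let $\tau$ be a locally convex topology on $C$ containing the weak topology. If every nonempty $\tau$-open set has diameter at least $\delta$, then every convex combination of nonempty $\tau$-open sets has diameter at least $\delta/2$.
\end{theorem}
\begin{proof}
Let $\sum_{i\le n}\lambda_iO_i$ be such a combination, fix $g_i\in O_i$, and let $\ep>0$. The relatively weakly open subsets of $O_i$ are $\tau$-open. So Lemma \ref{ui} provides $f_i^k\in O_i$ with
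$$\int_{\{|f_i^k|>k\}}|f_i^k|>\frac\delta2-\frac1k\qquad(k\in\N).$$
The subsequence splitting lemma (see \cite[Section 5.2]{AK}) says that every bounded sequence in $L_1$ has a subsequence which is the sum of a uniformly integrable sequence and a disjointly supported one. Thus, along subsequences, $f_i^k=h_i^k+s_i^k$, where $(h_i^k)_k$ is uniformly integrable and the support $B_i^k$ of $s_i^k$ has measure tending to $0$. The sets $\{|f_i^k|>k\}$ also have measure tending to $0$, so $\liminf_k\|s_i^k\|_1\ge\delta/2$.

Choose $k_1,\dots,k_n$ successively, writing $s_i=s_i^{k_i}$ and $B_i=B_i^{k_i}$, so that $\|s_i\|_1>\delta/2-\ep$ and $\int_{B_i}|u|<\ep/n$ whenever $u$ is one of the functions
$$g_j\ (j\le n),\qquad h_j^k\ (j\le n,\text{ all }k),\qquad s_j\ (j<i).$$
The sets $F_i=B_i\setminus\bigcup_{j>i}B_j$ are pairwise disjoint. We have $\int_{F_i}|s_i|>\delta/2-2\ep$, and $s_j$ vanishes on $F_i$ for $j>i$. Hence $f=\sum_j\lambda_j(f_j^{k_j}-g_j)$ satisfies
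$$\|f\|_1\ge\sum_{i=1}^n\int_{F_i}|f|\ge\sum_{i=1}^n\Big(\lambda_i\Big(\frac\delta2-2\ep\Big)-\frac{3\ep}n\Big)=\frac\delta2-5\ep .$$
Since $f$ is a difference of two points of $\sum_i\lambda_iO_i$, the proof is complete.
\end{proof}

Applying the theorem to a convex subset that witnesses the failure of $\tau$-CPCP, we obtain the equivalence of \cite{LM} in $L_1$ without assuming KMP.

\begin{corollary}
Let $D\subset L_1$ be bounded and convex, and let $\tau$ be a locally convex topology on $D$ containing the weak topology. Then $D$ has $\tau$-CPCP if, and only if, it has $\tau$-SR.
\end{corollary}

The space $L_1$ fails CPCP, so the corollary answers in the negative the general question raised in \cite[Section 3]{LM}. Theorem \ref{lone} does the same for the question asked there about the unit ball of $L_1$. Hence a finer topology separating CPCP from SR cannot always be found, even in a space that fails KMP.

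\end{document}
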